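# Beyond Weighted Fourier Factorizations: Sharp Error Bounds for Differentially Private Marginal and Prefix Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebeda, Nikolov and Tang found the best factorization mechanism for every workload of weighted marginals. For extended marginals, which allow prefix predicates on numerical attributes with $m$ values, their upper and lower bounds differ by a factor $1+\Theta(1/\ln m)$. We strengthen both results.

First, their mechanism for marginals is optimal among *all* $\mu$-GDP mechanisms, biased and data-dependent ones included, up to a relative loss exponentially small in $1/\mu^2$. At $\mu=1$ the loss is below $10^{-15}$, and our bound on it is attained.

Second, for prefix queries we determine the optimal noise variance of a factorization mechanism up to $o(1)$. At $\mu=1$ it is $(\frac{\ln m}{\pi}+0.70189\ldots)^2+\frac14+o(1)$, for both the maximum and the average variance. The constant $0.70189\ldots$ was known only to lie in $[0.701,0.846]$ and $[0.701,0.748]$, respectively.

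Third, we give an efficient mechanism for extended marginals. It is optimal among factorization mechanisms up to a factor $1+O((\ln\ln m/\ln m)^2)$ for several classes of workloads, including all $k$-way extended marginals with $k\ge2$.

## 1 Introduction

A marginal is a table that counts the records of a dataset by the values of a few attributes. Statistical agencies publish many such tables at once, often with cumulative counts for ordered attributes such as age or income. We ask how much noise differential privacy forces into these tables, including the constants.

The Fourier approach to private marginals began with Barak et al. [BCD+07]. It belongs to the family of factorization mechanisms [LMH+15, ENU20], which add correlated Gaussian noise. Xiao et al. [XHZK23] gave an efficient optimal mechanism of this kind for marginals. Lebeda, Nikolov and Tang [LNT26] gave a simpler one, proved it optimal for the larger class of product queries, and obtained nearly matching bounds for extended marginals. He et al. [HXB+26] then proposed QuerySmasher, whose mean squared error is never larger than that of these mechanisms.

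The main theorem of [LNT26] is exact, but it compares only with factorization mechanisms, and it does not cover prefix predicates. We address both restrictions.

### 1.1 Problem Setup

The attributes $[d]$ are divided into a categorical set $C$ and a numerical set $N$. Attribute $j$ has domain $\mathcal U_j=[m_j]$ with $m_j\ge2$. We write $\mathcal U_S=\prod_{j\in S}\mathcal U_j$ and $\mathcal U=\mathcal U_{[d]}$. A dataset $D$ is a multiset of points of $\mathcal U$, which we identify with its histogram $h$.

A family $\mathcal S$ of sets of at most $k$ attributes defines the workload $Q$ of *extended marginals*
$$q_{S,t}(x)=\prod_{j\in S\cap C}\mathbf 1\{x_j=t_j\}\prod_{j\in S\cap N}\mathbf 1\{x_j\le t_j\},\qquad S\in\mathcal S,\ t\in\mathcal U_S .$$
Ordinary marginals are the case $N=\emptyset$. The queries are the rows of a matrix $W$, and the true answers are $Wh$.

Given weights $p(S)>0$, let $P$ be the diagonal matrix with entries $p(S)/|\mathcal U_S|$. The *weighted mean squared error* of a mechanism $\mathcal M$ is $\mathbb E\|P^{1/2}(\mathcal M(h)-Wh)\|_2^2$. Its *maximum squared error* is the largest mean squared error of a single query. Under $\mu$-GDP, the best values attainable by factorization mechanisms are $\gamma_F(P^{1/2}W)^2/\mu^2$ and $\gamma_2(W)^2/\mu^2$. These norms are defined in Section 2.

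### 1.2 Our Contributions

**Optimality among all mechanisms.** Let $Z\sim\mathcal N(0,\mu^{-2})$, let $\{Z\}$ be its fractional part, and put
$$v(\mu)=\mathbb E\operatorname{Var}(Z\mid\{Z\}).$$
Theorem 5.5 shows that every $\mu$-GDP mechanism has worst-case errors at least $v(\mu)\gamma_F(P^{1/2}W)^2$ and $v(\mu)\gamma_2(W)^2$. Moreover,
$$1-81\mu^{-2}e^{-4\pi^2/\mu^2}\le\mu^2v(\mu)<1\qquad(0<\mu\le2).$$
So the formulas of [LNT26] give the minimax error over all mechanisms, to fifteen digits at $\mu=1$. The constant $v(\mu)$ cannot be increased, because it is the exact minimax error of a single marginal table.

Optimality up to constant factors was known [BDKT12, ENU20, NT24]. The Hammersley–Chapman–Robbins inequality, used in [NT24] for unbiased mechanisms, would give $1/(e^{\mu^2}-1)$ in place of $v(\mu)$. That is sharp as $\mu\to0$, but equals $0.58$ at $\mu=1$. Related results concern scalar additive noise [AV23, AR23] and additive noise for Euclidean sensitivity in high dimension [WBP26].

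**Prefix queries.** Let $W_m$ be the $m\times m$ lower triangular all-ones matrix, and let $\gamma_E$ be Euler's constant. Theorems 3.3 and 5.1 show that $\gamma_2(W_m)^2$ and $\gamma_F(W_m)^2/m$ both equal
$$\Big(\frac{\ln m}{\pi}+c_*\Big)^2+\frac14+o(1),\qquad c_*=\frac{\gamma_E+\ln(16/\pi)}{\pi}=0.70189\ldots$$
The table lists the constant $c$ in bounds of the form $\frac{\ln m}\pi+c+o(1)$.

| | $\gamma_F(W_m)/\sqrt m$ | $\gamma_2(W_m)$ |
|---|---|---|
| Upper bound of [Mat93, HU25, LNT26] | 0.981 | 0.981 |
| Upper bound of [HKU25] | 0.748 | 0.846 |
| Lower bound of [MNT20], evaluated in [HKU25] | $c_*$ | $c_*$ |
| Our upper bound | $c_*$ | $c_*$ |

This closes the gap left by Henzinger, Kalinin and Upadhyay [HKU25]. The term $\frac14$ also improves their lower bound.

**Extended marginals.** Let $a$ range over the frequencies $\prod_{j\in C}\{0,\dots,m_j-1\}$, and let $T\subseteq N$. Write $T+j=T\cup\{j\}$ and $\varphi(z)=z\coth z-1$. Define
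$$w_a(T)=\sum_{\substack{S\in\mathcal S:\ S\cap N=T\\ S\supseteq\operatorname{supp}(a)}}\frac{p(S)}{|\mathcal U_{S\cap C}|^2},\qquad \beta_T=\prod_{j\in T}\beta_j,\qquad\beta_j=\frac{\ln(4m_j/\pi)+\gamma_E}{\pi},$$
$$\Xi_a(T)=\frac1\pi\int_0^\infty\ln\Big(1+\frac{w_a(T)}{\lambda^2}+\sum_{j\in N\setminus T}\varphi\Big(\frac{\sqrt{w_a(T+j)}}{\lambda}\Big)\Big)d\lambda,$$
$$\Xi_a^+(T)=\Big(w_a(T)+\frac13\sum_{j\in N\setminus T}w_a(T+j)\Big)^{1/2},$$
$$\Gamma=\sum_{a,T}\beta_T\,\Xi_a(T),\qquad\Gamma^+=\sum_{a,T}\beta_T\,\Xi^+_a(T).$$
When $N=\emptyset$, both $\Gamma$ and $\Gamma^+$ reduce to the exact formula $\sum_a\sqrt{w_a(\emptyset)}$ of [LNT26].

Let $L=\ln\min_{j\in N}m_j$ and $\theta=(\ln L)/L$. For every workload, Theorems 4.5 and 5.2 give
$$(1-O(\theta^2))\,\Gamma\le\gamma_F(P^{1/2}W)\le(1+O(\theta^2))\sqrt{\Gamma\,\Gamma^+},$$
with constants depending only on $k$. The upper bound improves to $(1+O(\theta^2))\Gamma$ for three classes of workloads. These include every workload with one numerical attribute, and all $k$-way extended marginals with $k\ge2$ and equal numerical domains. For these classes the relative gap drops from order $1/L$ to $(\ln L)^2/L^2$. For fixed $k$, the mechanism runs in time polynomial in $|Q|$, $d$ and $|D|$.

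**Comparison with QuerySmasher.** The root mean squared error of QuerySmasher is at least $(1-O(\theta^2))\Gamma^+/\mu$ (Remark 4.6). Fix any workload that uses a numerical attribute, and let the numerical domains have a common size tending to infinity. Then our error is smaller by a factor $1-\Omega(1/L)$.

**What remains open.** Outside the three classes, a relative gap of order $1/L$ remains for extended marginals. Our general bounds for them concern only the weighted mean squared error. The factorization results are asymptotic, and we claim no improvement for small numerical domains.

### 1.3 Technical Intuition

Splitting the singular value decomposition evenly between two factors is optimal when the columns of the right factor have equal norms. This is what happens for marginals. For prefix queries, the squared column norms are $\Lambda+e(x)$ and the squared row norms are $\Lambda-e(t)$. Here $\Lambda\approx(\ln m)/\pi$, and $e$ is of constant size away from the endpoints.

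Most of $\Lambda$ comes from high frequencies, which connect $t$ only to nearby $x$. Dividing the columns by a slowly varying function and multiplying the rows by the same function therefore changes the matrix very little. This lets $e$ and $-e$ cancel. Column normalization is also the main device of [HKU25], where it is applied to the square root of $W_m$. We apply it to the singular value decomposition, and add a correction that equalizes the rows.

For extended marginals, terms with two or more numerical attributes at low frequency are negligible. The other terms form orthogonal blocks whose Gram matrices can be analyzed explicitly. The same rescaling then evens out their column norms.

The bound for arbitrary mechanisms reduces to one dimension. There, privacy forces the error to be a monotone function of $Z$ that never shrinks an integer distance.

### Organization

Section 2 gives background. Section 3 treats prefix queries, and Section 4 treats extended marginals. Section 5 proves the lower bounds, first for factorizations and then for all mechanisms.

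## 2 Preliminaries

### 2.1 Differential Privacy

Let $\Phi$ be the standard normal distribution function, and let $\Psi(u)=\Phi(\Phi^{-1}(u)+\mu)$. The function $\Psi$ is continuous, strictly increasing and concave on $[0,1]$. A mechanism is $\mu$-GDP [DRS22] if
$$\Pr[\mathcal M(D)\in A]\le\Psi(\Pr[\mathcal M(D')\in A])$$
for every event $A$, whenever $D$ and $D'$ differ by adding or removing one point. Adding independent $\mathcal N(0,\mu^{-2})$ noise to queries of $\ell_2$ sensitivity $1$ is $\mu$-GDP, and post-processing preserves the guarantee.

### 2.2 Factorizations

A *factorization* of a matrix $A$ is a family of vectors with $A(q,x)=\ell_q\cdot r_x$. Complex vectors are allowed: separating real and imaginary parts gives real vectors with the same norms.

Given row weights $P$, the *cost* of the factorization is $\sum_qP_{qq}\|\ell_q\|^2$, and its *profile* is the function $x\mapsto\|r_x\|^2$. Unless specified, row weights are uniform and sum to $1$. The norm $\gamma_F(P^{1/2}A)$ is the infimum of $(\text{cost}\cdot\max_x\|r_x\|^2)^{1/2}$. The norm $\gamma_2(A)$ is the infimum of $\max_q\|\ell_q\|\max_x\|r_x\|$. The associated mechanism releases $\sum_{x\in D}r_x$ with Gaussian noise and takes inner products with the $\ell_q$.

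We say that $A$ has *size* $s$ if it has a factorization whose cost and profile are at most $s$. We use three rules.

- Concatenating vectors factors a sum of matrices, and adds costs and profiles.
- Tensoring vectors factors a tensor product, and multiplies costs and profiles.
- Cost $s_1$ and profile at most $s_2$ give size $\sqrt{s_1s_2}$ after rescaling. So multiplying rows or columns by numbers of modulus at most $\eta$ multiplies the size by $\eta$. Multiplying the weights by $w$ multiplies it by $\sqrt w$.

We also use the following duality, where $\|\cdot\|_{tr}$ is the sum of the singular values.

**Lemma 2.1** ([LM13, NT24]; see [LNT26, Section 5.1]). *We have $\gamma_F(A)=\max_\rho\|A\operatorname{diag}(\rho)^{1/2}\|_{tr}$, where $\rho$ ranges over probability distributions on the columns. Also $\gamma_2(A)=\max_P\gamma_F(P^{1/2}A)$, where $P$ ranges over nonnegative diagonal matrices of trace $1$.*

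### 2.3 Frequency Cutoff and Padding

In Sections 3, 4 and 5.2 we assume that $L$ is large, and set $K=\lceil L^4\rceil$. Implicit constants depend only on $k$ unless we say otherwise. The notation $\tilde O$ hides a fixed power of $\ln L$.

For upper bounds we *pad* each numerical domain with $\lceil m_j/L^2\rceil$ new values at each end, keeping $L$ unchanged. The original values are called *inner*. Restricting to inner rows and columns recovers the original workload, with row weights larger by a factor $1+O(L^{-2})$. Padding changes $\ln m_j$ by $O(L^{-2})$. It therefore suffices to control profiles at inner points.

If $1/K\ge\sigma_{K+1}\ge\sigma_{K+2}\ge\dots\ge0$ is a finite sequence, summation by parts gives
$$\Big|\sum_{i>K}\sigma_i\cos(2iy+y_0)\Big|\le\frac1{K|\sin y|}.\tag{1}$$
For the angles $y$ attached below to inner points, $\sin y=\Omega(L^{-2})$, so the right side is $O(L^{-2})$.

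## 3 Optimal Factorization for Prefix Queries

### 3.1 Prefix Queries in the Singular Basis

Let $W_m(t,x)=\mathbf 1\{x\le t\}$ for $t,x\in[m]$. Put $n=m+\frac12$, $y_t=\pi t/n$ and $z_x=\pi(x-\frac12)/n$. Define
$$u_i(y)=\sqrt2\sin((i-\tfrac12)y),\qquad v_i(y)=\sqrt2\cos((i-\tfrac12)y),\qquad\sigma_i=\frac1{2n\sin\frac{(i-1/2)\pi}{2n}}.$$
The classical singular value decomposition of $W_m$ (see [MNT20]) is
$$W_m(t,x)=\sum_{i=1}^m\sigma_iu_i(y_t)v_i(z_x).$$
The vectors $(u_i(y_t))_t$ are orthogonal with squared norm $n$, and so are the vectors $(v_i(z_x))_x$.

Let $\Lambda=\Lambda_m=\sum_i\sigma_i$. The function $\csc y-1/y$ is smooth on $[0,\pi/2]$ and has integral $\ln(4/\pi)$. Hence
$$\Lambda_m=\frac{\ln m}\pi+c_*+O\Big(\frac1m\Big),\qquad|\sigma_i-\sigma_j|=O\Big(\frac{|i-j|}{ij}\Big).\tag{2}$$
We also have $\frac1{\pi i}\le\sigma_i\le\frac1i$. Computing the Frobenius norm of $W_m$ gives $\sum_i\sigma_i^2=\frac{m(m+1)}{2n^2}<\frac12$.

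Write $\Sigma=\operatorname{diag}(\sigma_i)$, $u=(u_i)_{i\le m}$ and $v=(v_i)_{i\le m}$. The vectors $\ell_t=\Sigma^{1/2}u(y_t)$ and $r_x=\Sigma^{1/2}v(z_x)$ factor $W_m$, and
$$\|\ell_t\|^2=\Lambda-e(y_t),\qquad\|r_x\|^2=\Lambda+e(z_x),\qquad e(y)=\sum_{i=1}^m\sigma_i\cos((2i-1)y).\tag{3}$$
Let $e_K$ be the sum of the first $K$ terms of $e$. By (1), $e=e_K+O(L^{-2})$ at inner points.

### 3.2 Rescaling the Columns

Consider a real cosine polynomial $f(y)=\sum_{\nu\in\mathbb Z}\hat f(\nu)\cos\nu y$ with $\hat f(-\nu)=\hat f(\nu)$. Call it *$\alpha$-regular* if it has degree $O(K)$ and $|\hat f(\nu)|=\tilde O(\alpha)/(1+|\nu|)$.

The product of an $\alpha$-regular and an $\alpha'$-regular polynomial is $\alpha\alpha'$-regular. Indeed, in each term of the convolution at $\nu$, one index has modulus at least $|\nu|/2$.

Let $H_f=(\hat f(i+j-1))_{i,j\le m}$. If $f$ is $\alpha$-regular, summing absolute values shows that $f$ and $u^\top\Sigma H_fu$ are both $\tilde O(\alpha)$ everywhere.

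**Lemma 3.1.** *Suppose that $g-1$ is $\alpha$-regular. For each $t$ there is a vector $\ell_t^g=g(y_t)\ell_t+\kappa_t$ such that*
$$\ell_t^g\cdot r_x=W_m(t,x)\,g(z_x),\qquad\kappa_t\cdot\ell_t=2\,(u^\top\Sigma H_gu)(y_t),\qquad\|\kappa_t\|=\tilde O(\alpha).$$

*Proof.* Extend the formulas for $u_i$ and $v_i$ to all integers $i$. Then $gu_i=\sum_\nu\hat g(\nu)u_{i+\nu}$, and likewise for $v_i$. We have $u_{1-i}=-u_i$ and $v_{1-i}=v_i$. On the respective grids we also have $u_{2m+2-i}=-u_i$ and $v_{2m+2-i}=-v_i$.

Put $H=H_g$ and $A_{ij}=\hat g(i-j)-\hat g(2m+2-i-j)$. Both matrices are symmetric, and on the grids
$$gu=(A-H)u,\qquad gv=(A+H)v.$$
So $\ell_t^g=\Sigma^{-1/2}(A+H)\Sigma u(y_t)$ has the first property, and
$$\kappa_t=\Sigma^{-1/2}(A\Sigma-\Sigma A+H\Sigma+\Sigma H)\,u(y_t).$$
The second property holds because $A\Sigma-\Sigma A$ is antisymmetric.

For the third, note that $|A_{ij}|=\tilde O(\alpha)/|i-j|$ for $i\ne j$, and $|H_{ij}|=\tilde O(\alpha)/(i+j)$. By (2), the matrix in parentheses has entries $\tilde O(\alpha)/(ij)$. They vanish unless $|i-j|=O(K)$. Thus the $i$-th coordinate of $\kappa_t$ is $\tilde O(\alpha)\,i^{-1/2}\min\{1,K/i\}$, and the squares sum to $\tilde O(\alpha^2)$. ∎

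### 3.3 Equalizing the Rows

Normalizing the columns will leave a term $(\psi-e_K^2)/\Lambda$ in the squared row norms, where
$$\psi=2u^\top\Sigma H_{e_K}u=2\sum_{i,j}\sigma_i\,\hat e_K(i+j-1)\big(\cos((i-j)y)-\cos((i+j-1)y)\big).$$
Only indices $i\le2K$ occur. For each $i$, at most three values of $j$ contribute to a given frequency $\nu$, and they satisfy $i+j-1\ge\nu$. Hence $\psi$ is $1$-regular.

The constant term of $\psi$ is $\sum_{i\le K}\sigma_i^2$, which is twice that of $e_K^2$. So
$$\psi-e_K^2=\rho_0+\sum_{\nu\ge1}\rho_\nu\cos\nu y,\qquad\rho_0=\frac12\sum_{i\le K}\sigma_i^2<\frac14,\qquad|\rho_\nu|=\tilde O(1/\nu).$$

To remove the nonconstant part, let $Y$ be the symmetric tridiagonal matrix with $Y_{ii}=\rho_{2i-1}$ and $Y_{i,i+1}=\rho_{2i}/2$. Then $v^\top Yv$ is $1$-regular, and
$$v^\top Yv-u^\top Yu=2\sum_{i,j}Y_{ij}\cos((i+j-1)y)=2(\psi-e_K^2-\rho_0).\tag{4}$$
Set
$$X=\Sigma^{-1/2}Y\Sigma^{-1/2},\qquad f=\frac{e_K}\Lambda-\frac{v^\top Yv}{2\Lambda^2},\qquad g=1+\frac f2-\frac{f^2}8.$$
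Our factorization is
$$\ell'_t=\exp\Big(\frac X{4\Lambda}\Big)\ell_t^g,\qquad r'_x=\exp\Big(-\frac X{4\Lambda}\Big)\frac{r_x}{g(z_x)}.$$
Since $g-1$ is $L^{-1}$-regular, $g$ is positive, and Lemma 3.1 gives $\ell'_t\cdot r'_x=W_m(t,x)$.

**Lemma 3.2.** *At inner points, $\|r'_x\|^2=\Lambda+\tilde O(L^{-2})$ and $\|\ell'_t\|^2=\Lambda+\rho_0/\Lambda+\tilde O(L^{-2})$.*

*Proof.* The matrix $X$ is tridiagonal with entries $\tilde O(1)$, so its operator norm is $\tilde O(1)$. It is supported on the first $O(K)$ coordinates. On these coordinates, $\ell_t$ and $r_x$ have norm $\tilde O(1)$, and $\ell_t^g-\ell_t$ has norm $\tilde O(1/L)$. Also $g^2=1+f+\tilde O(L^{-3})$.

Expand the exponential and use (3). With all functions evaluated at $z_x$,
$$g^2\|r_x'\|^2=\Lambda+e_K-\frac{v^\top Yv}{2\Lambda}+\tilde O(L^{-2})=\Lambda(1+f)+\tilde O(L^{-2}).$$
This proves the first claim.

The polynomial $g-1-e_K/(2\Lambda)$ is $L^{-2}$-regular. So Lemma 3.1 gives, at $y_t$,
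$$\begin{aligned}\|\ell^g_t\|^2&=g^2(\Lambda-e)+4g\,u^\top\Sigma H_gu+\|\kappa_t\|^2\\&=(1+f)(\Lambda-e_K)+\frac\psi\Lambda+\tilde O(L^{-2})\\&=\Lambda+\frac{\psi-e_K^2}\Lambda-\frac{v^\top Yv}{2\Lambda}+\tilde O(L^{-2}).\end{aligned}$$
The exponential adds $u^\top Yu/(2\Lambda)+\tilde O(L^{-2})$. The second claim now follows from (4). ∎

**Theorem 3.3.** *An explicit factorization shows that $\gamma_2(W_m)^2\le\Lambda_m^2+\frac14+\tilde O(1/\ln m)$.*

*Proof.* Apply Lemma 3.2 to the padded domain, and keep the inner rows and columns. By (2), padding changes $\Lambda^2$ by $O(1/L)$. ∎

## 4 Upper Bounds for Extended Marginals

### 4.1 Splitting the Workload by Frequency

We treat the categorical attributes as in [LNT26]. Let $\chi_a$ be the Fourier characters of $\prod_{j\in C}\mathbb Z_{m_j}$. Then
$$\prod_{j\in S\cap C}\mathbf 1\{x_j=t_j\}=\frac1{|\mathcal U_{S\cap C}|}\sum_{\operatorname{supp}(a)\subseteq S}\chi_a(t)\overline{\chi_a(x)}.$$

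Let $A_a$ be the matrix with columns indexed by $\mathcal U_N$ and the following rows. For each $O\subseteq N$ with $w_a(O)>0$ and each $t\in\mathcal U_O$, it has the row $\prod_{j\in O}\mathbf 1\{x_j\le t_j\}$, with weight $w_a(O)/|\mathcal U_O|$.

Factorizations $(\ell^a,r^a)$ of the matrices $A_a$ give a factorization of $W$:
$$\ell_{S,t}=\bigoplus_a\mathbf 1\{\operatorname{supp}(a)\subseteq S\}\frac{\chi_a(t)}{|\mathcal U_{S\cap C}|}\,\ell^a_{S\cap N,t},\qquad r_x=\bigoplus_a\overline{\chi_a(x)}\,r^a_x.$$
Its cost is the sum of their costs, and its profile is the sum of their profiles.

Now consider a numerical attribute with $m$ values. From here on we use the centered bases
$$u_i(t)=\sqrt2\sin\frac{\pi it}m,\qquad v_i(x)=\sqrt2\cos\frac{\pi i(x-1/2)}m,\qquad\sigma_i=\frac1{2m\sin\frac{\pi i}{2m}}\qquad(1\le i<m).$$
Under the uniform measure, the $u_i$ are orthonormal, and the $v_i$ together with $v_0=1$ form an orthonormal basis. Summing $v_i(x)$ over $x\le t$ gives
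$$\mathbf 1\{x\le t\}=\frac tm+\sum_{i=1}^{m-1}\sigma_iu_i(t)v_i(x).\tag{5}$$
Put $\epsilon_i=(-1)^i\sqrt2$, and write (5) as $\mathrm{hi}+\mathrm{lo}+\mathrm{rem}$, where
$$\mathrm{hi}(t,x)=\sum_{i>K}\sigma_iu_i(t)v_i(x),\qquad\mathrm{lo}(t,x)=\sum_{i=1}^K\frac{u_i(t)(v_i(x)-\epsilon_i)}{\pi i}.$$

For attribute $j$, let $b_j=\sum_{i>K}\sigma_i$. Let $s=\sum_{i\le K}\frac1{\pi i}=O(\ln L)$. As in (2),
$$b_j=\beta_j-s+O(K/m_j).\tag{6}$$

**Lemma 4.1.** *The matrix $\mathrm{lo}$ has size $O(\ln L)$, and $\mathrm{rem}$ has size $O(L^{-2})$. The vectors $(\sqrt{\sigma_i}u_i(t))_{i>K}$ and $(\sqrt{\sigma_i}v_i(x))_{i>K}$ factor $\mathrm{hi}$. Their squared norms are at most $2b_j$, and equal $b_j+O(L^{-2})$ at inner points.*

*Proof.* The claim for $\mathrm{lo}$ follows term by term. The claim for $\mathrm{hi}$ follows from (1). Finally,
$$\mathrm{rem}(t,x)=\Big(\frac tm+\sum_{i\le K}\frac{\epsilon_iu_i(t)}{\pi i}\Big)+\sum_{i\le K}\Big(\sigma_i-\frac1{\pi i}\Big)u_i(t)v_i(x).$$
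The second part has size $O(K/m)$. The first part is the tail of the sine series of the identity function on $[0,1]$, evaluated at $t/m$. This tail has $L^2$ norm $O(K^{-1/2})$ and is $O(K)$-Lipschitz. So its root mean square on the grid, and hence its size, is $O(K^{-1/2}+K/m)=O(L^{-2})$. ∎

Let $\mathrm{hi}_T=\bigotimes_{j\in T}\mathrm{hi}_j$ and $b_T=\prod_{j\in T}b_j$. The *star* of $(a,T)$ is the matrix with columns indexed by $\mathcal U_{N\setminus T}$ and these rows:

- the constant function $1$, with weight $w_a(T)$;
- the functions $\mathrm{lo}_j(t_j,x_j)$, for $j\in N\setminus T$ and $t_j\in[m_j]$, with weights $w_a(T+j)/m_j$.

Rows of weight zero are omitted. Let $A_{a,T}$ be the tensor product of $\mathrm{hi}_T$ and this star, placed in the rows of $A_a$ with $O=T$ or $O=T+j$.

To keep track of errors, define
$$M(a,T)=b_T\sqrt{w_a(T)},\qquad\omega_a(T)=\sum_{j\in N\setminus T}\sqrt{w_a(T+j)},\qquad M'(a,T)=b_T\,\omega_a(T)\ln L.$$
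Let $M_l$ and $M_{\ge l}$ be the sums of $M(a,T)$ over all $(a,T)$ with $|T|=l$ and $|T|\ge l$, respectively. Let $M=M_{\ge0}$. A set of size at most $k$ can be written as $T+j$ in at most $k$ ways, and $b_j=\Omega(L)$. Therefore
$$\sum_{a,\ |T|\ge l}M'(a,T)=O(\theta M_{\ge l+1}).\tag{7}$$

**Lemma 4.2.** *The matrices $A_a-\sum_TA_{a,T}$ have sizes that sum to $O(\theta^2M)$. Moreover $M\le\Gamma\le\Gamma^+$, and*
$$\sum_{a,T}b_T\big(s\,\omega_a(T)+\Xi_a(T)\big)=\Gamma+O(\theta^2M).$$
*The same identity holds with $\Xi^+$ and $\Gamma^+$.*

*Proof.* Expand $\prod_{j\in O}(\mathrm{hi}_j+\mathrm{lo}_j+\mathrm{rem}_j)$. The matrices $A_{a,T}$ account for the terms with no factor $\mathrm{rem}$ and at most one factor $\mathrm{lo}$. By Lemma 4.1, every other term has size $O(\theta^2M(a,O))$.

We have $0\le\varphi(z)\le z^2/3$ and
$$\frac1\pi\int_0^\infty\ln(1+\alpha/\lambda^2)\,d\lambda=\sqrt\alpha.\tag{8}$$
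Hence $\sqrt{w_a(T)}\le\Xi_a(T)\le\Xi^+_a(T)\le\sqrt{w_a(T)}+\omega_a(T)$. Since $b_T\le\beta_T$, this gives $M\le\Gamma\le\Gamma^+$.

Regroup the sum in the statement as
$$\sum_{a,T}\sqrt{w_a(T)}\Big(b_T+s\sum_{j\in T}b_{T\setminus\{j\}}\Big)+\sum_{a,T}b_T\Big(\Xi_a(T)-\sqrt{w_a(T)}\Big).$$
By (6), the first parenthesis is $\beta_T(1+O(\theta^2))$. Replacing $b_T$ by $\beta_T=b_T(1+O(\theta))$ changes the second sum by $O(\theta^2M)$, by (7). The argument for $\Xi^+$ is identical. ∎

### 4.2 Factoring a Star

In this section a *polynomial* is a linear combination of products $\prod_j\cos(\pi\nu_j(x_j-\frac12)/m_j)$ with $0\le\nu_j\le2K$. Its mean is its constant coefficient. Let $\|f\|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative and bounds $\max|f|$.

**Lemma 4.3.** *Fix $(a,T)$. Abbreviate $w_0=w_a(T)$, $w_j=w_a(T+j)$, and likewise $\omega,\Xi,\Xi^+$. The star has a factorization with cost $\tau=s\omega+\Xi+O(\omega L^{-2})$ whose profile $c$ satisfies*
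$$c(x)=\tau+\sum_jf_j(x_j)+\sum_{j<j'}f_{jj'}(x_j,x_{j'}),\tag{9}$$
$$c(x)\le s\omega+\Xi^++\sum_j\bar f_j(x_j).\tag{10}$$
*Here $f_j,\bar f_j,f_{jj'}$ are polynomials of mean zero, with*
$$\|f_j\|_1+\|\bar f_j\|_1=O(\sqrt{w_j}\ln L),\qquad\sum_{j<j'}\|f_{jj'}\|_1=O(\omega\ln L),$$
*and $f_{jj'}=0$ if $w_jw_{j'}=0$.*

*Proof.* Let $\mathbf v(x)$ be the vector of the orthonormal functions $1$ and $v_i(x_j)$, for $j\notin T$ and $1\le i\le K$. Each row of the star has the form $\mathbf q\cdot\mathbf v(x)$. Put $\delta_{ji}=w_j/(\pi i)^2$. Since the $u_i$ are orthonormal, the weighted sum of the matrices $\mathbf q\mathbf q^\top$ is
$$G=w_0\,\mathbf e_0\mathbf e_0^\top+\sum_{j,i}\delta_{ji}(\mathbf e_{ji}-\epsilon_i\mathbf e_0)(\mathbf e_{ji}-\epsilon_i\mathbf e_0)^\top.$$
Use the vectors $G^{-1/4}\mathbf q$ and $G^{1/4}\mathbf v(x)$, with the inverse taken on the range of $G$. The cost is $\tau=\operatorname{tr}\sqrt G$. The profile is $c=\mathbf v^\top\sqrt G\,\mathbf v$, which has mean $\tau$.

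For $\lambda>0$, define
$$g_j=\sum_{i\le K}\frac{2\delta_{ji}}{\delta_{ji}+\lambda^2},\qquad y_j(x_j)=\sum_{i\le K}\frac{\epsilon_i\delta_{ji}v_i(x_j)}{\delta_{ji}+\lambda^2},\qquad\Delta=1+\frac{w_0}{\lambda^2}+\sum_jg_j.$$
The matrix $G+\lambda^2I$ is diagonal outside row and column $0$. The Schur complement of that diagonal block is $\lambda^2\Delta$. Consequently
$$\det(I+G/\lambda^2)=\Delta\prod_{j,i}(1+\delta_{ji}/\lambda^2),$$
$$\mathbf v^\top\big(I-\lambda^2(G+\lambda^2I)^{-1}\big)\mathbf v=\sum_{j,i}\frac{\delta_{ji}v_i(x_j)^2}{\delta_{ji}+\lambda^2}+1-\frac{(1+\sum_jy_j)^2}\Delta.$$

*The cost.* The first identity and (8) give $\tau=s\omega+\frac1\pi\int_0^\infty\ln\Delta\,d\lambda$. From $\varphi(z)=\sum_{i\ge1}2z^2/(z^2+\pi^2i^2)$ we get
$$0\le\varphi(\sqrt{w_j}/\lambda)-g_j\le\frac{w_j}{K\lambda^2}.$$
Using $\Delta\ge1$ and (8), we conclude that $0\le\Xi-\frac1\pi\int_0^\infty\ln\Delta\,d\lambda\le(\sum_jw_j/K)^{1/2}\le\omega L^{-2}$.

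*The profile.* Integrate the second identity, using $\frac2\pi\int_0^\infty\frac{\alpha}{\alpha+\lambda^2}d\lambda=\sqrt\alpha$. This gives
$$c(x)=\sum_{j,i}\sqrt{\delta_{ji}}\,v_i(x_j)^2+\frac2\pi\int_0^\infty\Big(1-\frac{(1+\sum_jy_j)^2}\Delta\Big)d\lambda.$$
Define
$$\bar f_j=\sum_i\sqrt{\delta_{ji}}\,(v_i^2-1)-\frac4\pi\int_0^\infty\frac{y_j}\Delta\,d\lambda,$$
$$f_j=\bar f_j-\frac2\pi\int_0^\infty\frac{y_j^2-\mathbb Ey_j^2}\Delta\,d\lambda,\qquad f_{jj'}=-\frac4\pi\int_0^\infty\frac{y_jy_{j'}}\Delta\,d\lambda.$$
Expanding the square gives (9). The norm bounds follow from $\|y_j\|_1=g_j$, $\Delta\ge1+\sum_jg_j$ and $\int_0^\infty g_j\,d\lambda=\pi s\sqrt{w_j}$.

For (10), discard the nonpositive term $-(\sum_jy_j)^2/\Delta$. The remaining constant is $s\omega+\frac2\pi\int_0^\infty(1-1/\Delta)\,d\lambda$. This is at most $s\omega+\Xi^+$, because $\Delta\le1+(\Xi^+/\lambda)^2$. ∎

In particular,
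$$b_T\tau=M(a,T)+O(M'(a,T)),\qquad b_Tc(x)=M(a,T)+O(M'(a,T)).\tag{11}$$

### 4.3 Reshaping the High Frequencies

The next lemma changes the profile of $\mathrm{hi}_T$ to first order, and its cost only to second order.

**Lemma 4.4.** *Let $|T|\le k$, and let $\phi$ be a polynomial in $x_T$ with mean zero and $\|\phi\|_1\le\eta\le\frac12$. Then $\mathrm{hi}_T$ has a factorization with cost $b_T(1+O(\eta^2+\theta^2))$, whose profile at inner points is $b_T(1-\phi(x)+O(\eta^2+\theta^2))$.*

*Proof.* Put $g=\sqrt{1-\phi}$, and write
$$\mathrm{hi}_T(t,x)=\frac{g(x)}{g(t)}\mathrm{hi}_T(t,x)+\frac{g(t)-g(x)}{g(t)}\mathrm{hi}_T(t,x).$$
For the first term, tensor the vectors of Lemma 4.1 and multiply them by $1/g(t)$ and $g(x)$. This gives the stated profile. It also gives the stated cost, because $\mathbb E[1/(1-\phi)]=1+O(\eta^2)$ and all but an $O(L^{-2})$ fraction of the rows are inner.

It remains to show that $(g(t)-g(x))\mathrm{hi}_T$ has size $O(\eta\theta b_T)$. By Lemma 4.1, $\mathrm{hi}_T$ differs from $W_T=\bigotimes_{j\in T}W_{m_j}$ by a matrix of size $O(\theta b_T)$. Since $|g-1|=O(\eta)$, we may replace $\mathrm{hi}_T$ by $W_T$.

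We use the dyadic decomposition behind the binary tree mechanism [DNPR10, CSS11]. Write $W_m=\sum_{l=0}^{\lceil\log_2m\rceil}B_l$. The last term is the identity matrix. Each other $B_l(t,x)$ indicates that $x<t$ and that the binary expansions of $x-1$ and $t-1$ share exactly $l$ leading bits.

Each product $\bigotimes_{j\in T}B_{l_j}$ is a union of all-ones rectangles, no two of which share a row or a column. The rows and columns of one rectangle lie in a box with sides at most $2m_j2^{-l_j}$. On that box, $g$ stays within
$$O\big(\eta\min\{1,K2^{-\min_jl_j}\}\big)$$
of a constant $g_0$. Write $g(t)-g(x)=(g(t)-g_0)-(g(x)-g_0)$, and give each rectangle two coordinates of its own. This factors $(g(t)-g(x))\bigotimes_jB_{l_j}$ with all squared norms bounded by the displayed quantity.

Summing over $(l_j)$ gives size $O(\eta\ln K)\sum_{j\in T}\prod_{j'\in T\setminus\{j\}}\ln m_{j'}=O(\eta\theta b_T)$. ∎

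### 4.4 Estimating Workloads of Extended Marginals

**Theorem 4.5.** *Every workload of extended marginals satisfies*
$$\gamma_F(P^{1/2}W)\le(1+O(\theta^2))\sqrt{\Gamma\,\Gamma^+}.$$
*The stronger bound $\gamma_F(P^{1/2}W)\le(1+O(\theta^2))\,\Gamma$ holds in each of the following cases.*

1. *No two of the sets $S\cap N$ have the form $T+j$ and $T+j'$ with distinct $j,j'\notin T$. This holds, for example, if $|N|=1$, or if all tables use the same numerical attributes.*
2. *$\mathcal S$ consists of all $k$-subsets of $[d]$, with $k\ge2$ and equal weights, and the numerical domains have equal sizes.*
3. *The numerical domains have equal sizes, and every two numerical attributes lie in a common $S\in\mathcal S$ that maximizes $|S\cap N|$. In this case the implicit constant may also depend on $\mathcal S$, $p$ and the categorical domain sizes.*

*For fixed $k$, the corresponding mechanisms run in time polynomial in $|Q|$, $d$ and $|D|$.*

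*Proof.* Pad the numerical domains. We factor each $A_{a,T}$ by tensoring the factorizations from Lemmas 4.3 and 4.4. The remainders of Lemma 4.2 add $O(\theta^2M)$ to the cost and the profile.

*Choosing the rescaling.* For $J\subseteq N$ with one or two elements, let
$$F_J=\sum_{a,\ T\cap J=\emptyset}b_Tf_J^{a,T},\qquad\operatorname{cap}(J)=\sum_{a,\ T\supseteq J}M(a,T),$$
where $f_J^{a,T}$ comes from (9). Thus $F_J$ is the total fluctuation of the profile in the variables $x_J$. We cancel it using the blocks with $T\supseteq J$, whose total mass is $\operatorname{cap}(J)$. By Lemma 4.3 and (7),
$$\|F_{\{j\}}\|_1=O(\theta\operatorname{cap}(\{j\})),\qquad\sum_{|J|=2}\|F_J\|_1=O(\theta M_{\ge1}).\tag{12}$$

Suppose that $\|F_J\|_1\le\eta\operatorname{cap}(J)$ for all pairs $J$. We claim that the cost and the inner profile can both be made at most
$$\Gamma+O(\theta^2M+\eta^2M_{\ge2}).\tag{13}$$

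First let $\eta\le1/(2k^2)$. Apply Lemma 4.4 with
$$\phi_T=\sum_{J\subseteq T,\ 1\le|J|\le2}\frac{F_J}{\operatorname{cap}(J)},$$
where $0/0=0$. Its norm $\eta_T=\|\phi_T\|_1$ is at most $\frac12$. It is $O(\theta)$ if $|T|\le1$, and $O(\theta+\eta)$ otherwise. By construction,
$$\sum_{a,T}M(a,T)\,\phi_T=\sum_JF_J.$$
Using (9) and (11), the total cost and the total inner profile of the blocks therefore both equal
$$\sum_{a,T}b_T\tau_{a,T}+O\Big(\sum_{a,T}\eta_TM'(a,T)+\sum_{a,T}(\eta_T^2+\theta^2)\big(M(a,T)+M'(a,T)\big)\Big).$$
Now (13) follows from (7), Lemmas 4.2 and 4.3, and $\eta\theta\le\eta^2+\theta^2$.

If $\eta>1/(2k^2)$, leave the pairs out of $\phi_T$. The uncancelled terms are at most $\eta\binom k2M_{\ge2}=O(\eta^2M_{\ge2})$, so (13) holds again.

*The general bound.* Repeat the construction with singletons only, using $\bar f_j$ and (10) in place of $f_j$ and (9). The cost is $\Gamma+O(\theta^2M)$, and the inner profile is at most $\Gamma^++O(\theta^2M)$. Since $M\le\Gamma\le\Gamma^+$, the first bound follows.

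For the three cases, it suffices by (13) to choose $\eta$ with $\eta^2M_{\ge2}=O(\theta^2M)$.

*Case 1.* Every star has at most one positive weight $w_j$, so we can take $\eta=0$.

*Case 2.* By Case 1, we may assume $|N|\ge2$. All pairs are symmetric, and $\sum_{|J|=2}\operatorname{cap}(J)\ge M_{\ge2}>0$. So (12) allows $\eta=O(\theta M_{\ge1}/M_{\ge2})$. It remains to check that $M_1^2=O(M\,M_{\ge2})$.

Let $b$ and $p$ be the common values of $b_j$ and $p(S)$. Then
$$2^{-k}\sqrt p\,b^l\binom{|N|}l\binom{|C|}{k-l}\le M_l\le\sqrt p\,b^l\binom{|N|}l\binom{|C|}{k-l}.$$
The upper bound is subadditivity of the square root. For the lower bound, keep only the $a$ with $|\operatorname{supp}(a)|=k-l$, and use $1-1/m_j\ge\frac12$. If $|C|\ge k$, these estimates give $M_1^2=O(M_0M_2)$. If $|C|<k$, they give $M_1=O(M_2)$.

*Case 3.* Let $r=\max_S|S\cap N|$. Then $M=O(L^r)$, and every pair has $\operatorname{cap}(J)=\Omega(L^r)$. So (12) allows $\eta=O(\theta)$.

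*Running time.* A pair $(a,T)$ contributes only if $\operatorname{supp}(a)\cup T$ lies in some $S\in\mathcal S$. There are at most $2^k|Q|$ such pairs. For each, the vectors have dimension polynomial in $|Q|$ and $d$. They are computed from explicit formulas and the spectral decomposition of a matrix of order at most $1+dK$. The mechanism needs $r_x$ only for $x\in D$. ∎

**Remark 4.6.** QuerySmasher [HXB+26] projects the workload onto residual spaces, one for each $R\subseteq C$ and $T\subseteq N$, and answers the projections independently. At $\mu=1$, its root mean squared error is at least the sum of their $\gamma_F$ norms. By (5) and Lemma 2.1 with uniform $\rho$, the norm for $(R,T)$ is at least
$$(1-O(\theta^2))\sum_{\operatorname{supp}(a)=R}\beta_T\Big(\sum_{O\supseteq T}w_a(O)\prod_{j\in O\setminus T}\mathbb E\big[(t_j/m_j)^2\big]\Big)^{1/2}.$$
Each expectation is at least $\frac13$, so the total is at least $(1-O(\theta^2))\Gamma^+$. Now fix a workload that uses a numerical attribute, with equal numerical domain sizes. The strict inequality $\varphi(z)<z^2/3$ gives $\Gamma^+-\Gamma=\Omega(\Gamma/L)$. This proves the comparison in Section 1.2.

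## 5 Lower Bounds

### 5.1 Lower Bounds for Prefix Queries

The singular value bound of [LM13, MNT20] takes $\rho$ uniform in Lemma 2.1. A nonuniform choice gains the term $\frac14$.

**Theorem 5.1.** *For every $m\ge1$, we have $\gamma_2(W_m)^2\ge\gamma_F(W_m)^2/m\ge\Lambda_m^2+\frac14$. Both quantities therefore equal*
$$\Big(\frac{\ln m}\pi+c_*\Big)^2+\frac14+\tilde O\Big(\frac1{\ln m}\Big).$$

*Proof.* We use the notation of Section 3.1. The matrix $V=(W_m^\top W_m)^{1/2}$ has diagonal entries $V_{xx}=\Lambda+e(z_x)$ and trace $n\Lambda$. In particular, $\sum_xe(z_x)=\Lambda/2$. By Lemma 2.1,
$$\gamma_F(W_m)\ge\|V\operatorname{diag}(\rho)^{1/2}\|_{tr}\ge\sum_xV_{xx}\sqrt{\rho_x}.$$
Taking $\rho_x$ proportional to $V_{xx}^2$ gives $\gamma_F(W_m)^2\ge\sum_xV_{xx}^2$.

The points $\pm z_x$ and $\pi$ are $2m+1$ equally spaced points on the circle. The frequencies of $e^2$ are even and at most $4m-2$, so no nonzero one is divisible by $2m+1$. The average of $e^2$ over these points is therefore its constant term, $\frac12\sum_i\sigma_i^2$. As $e(\pi)=-\Lambda$, this says
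$$2\sum_xe(z_x)^2+\Lambda^2=\frac{m(m+1)}{2n}.$$
Hence
$$\sum_xV_{xx}^2=n\Lambda^2+\frac{m(m+1)}{4n}\ge m\Big(\Lambda^2+\frac14\Big).$$
The last claim follows from Theorem 3.3 and (2). ∎

### 5.2 Lower Bounds for Extended Marginals

**Theorem 5.2.** *Every workload of extended marginals satisfies $\gamma_F(P^{1/2}W)\ge(1-O(\theta^2))\,\Gamma$.*

*Proof.* For a matrix with weighted rows, multiply each row by the square root of its weight. Let $\|\cdot\|_*$ be the trace norm of the result, divided by the square root of the number of columns. By Lemma 2.1, this is at most the weighted $\gamma_F$ norm, and so at most the size.

The characters $\chi_a$ block-diagonalize $W^\top PW$, and this gives $\|W\|_*=\sum_a\|A_a\|_*$.

Fix $a$. The rows of $A_{a,T}$ are combinations of products $\prod_{j\in N}v_{i_j}(x_j)$ in which $i_j>K$ exactly when $j\in T$. Within the rows belonging to a set $O$, its columns are combinations of products $\prod_{j\in O}u_{i_j}(t_j)$ with the same property. So the matrices $A_{a,T}$ have mutually orthogonal row spaces and mutually orthogonal column spaces. It follows that
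$$\Big\|\sum_TA_{a,T}\Big\|_*=\sum_T\|A_{a,T}\|_*=\sum_Tb_T\tau_{a,T},$$
where $\tau_{a,T}=\operatorname{tr}\sqrt G$ is the quantity in Lemma 4.3. Lemma 4.2 and the triangle inequality give $\|W\|_*\ge\Gamma-O(\theta^2M)$, and $M\le\Gamma$. ∎

### 5.3 Lower Bounds for All Mechanisms

We use two known reductions. Averaging over a box of histograms makes the error nearly independent of the data [BDKT12]. Variance bounds in every direction turn the covariance of the error into a factorization [ENU20, NT24]. What we add is the exact solution of the one-dimensional problem that remains. The equality case of its constraint is the recurrence for canonical noise distributions in [AV23].

**Lemma 5.3.** *For all $\mu>0$ and $0<\varepsilon<1$, there is an integer $B$ with the following property. If the distribution function of a real random variable $Y$ satisfies $F(y+1)\le\Psi(F(y))+1/B$ for all $y$, then $\mathbb EY^2\ge(1-\varepsilon)v(\mu)$.*

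*Proof.* Suppose there is a counterexample for every $B$. Their second moments are bounded, so a subsequence converges weakly to some $Y$ with $\mathbb EY^2\le(1-\varepsilon)v(\mu)$. The distribution function of $Y$ satisfies $F(y+1)\le\Psi(F(y))$ outside a countable set. By right continuity it satisfies this everywhere.

Let $g(z)=\inf\{y:F(y)\ge\Phi(\mu z)\}$, so that $g(Z)$ has the law of $Y$. If $y<g(z)$, then $F(y)<\Phi(\mu z)$, and hence $F(y+1)<\Phi(\mu(z+1))$. This shows that
$$g(z+1)\ge g(z)+1.$$

Let $Z'$ be a conditionally independent copy of $Z$ given $\{Z\}$. Then $Z-Z'$ is an integer, so $|g(Z)-g(Z')|\ge|Z-Z'|$. Therefore
$$\mathbb EY^2\ge\mathbb E\operatorname{Var}(g(Z)\mid\{Z\})=\tfrac12\mathbb E(g(Z)-g(Z'))^2\ge\tfrac12\mathbb E(Z-Z')^2=v(\mu).$$
This is a contradiction, since $v(\mu)>0$. ∎

**Lemma 5.4.** *For $0<\mu\le2$, we have $1-81\mu^{-2}e^{-4\pi^2/\mu^2}\le\mu^2v(\mu)<1$.*

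*Proof.* Let $q=e^{-2\pi^2/\mu^2}<0.0072$. By Poisson summation, $\{Z\}$ has density
$$f(u)=1+2\sum_{j\ge1}q^{j^2}\cos(2\pi ju)\ge0.985.$$
Differentiating the periodized Gaussian density gives $\mathbb E[Z\mid\{Z\}=u]=-f'(u)/(\mu^2f(u))$. By the law of total variance,
$$\mu^2v(\mu)=1-\mu^{-2}\int_0^1\frac{(f')^2}f.$$
The integral is positive, and is at most $\frac{8\pi^2}{0.985}\sum_jj^2q^{2j^2}\le81q^2$. ∎

**Theorem 5.5.** *Let $W$ be the matrix of any workload $Q$ of linear queries, and let $P$ be nonnegative and diagonal. Let $B=B(\mu,\varepsilon)$ be as in Lemma 5.3. For every $\mu$-GDP mechanism $\mathcal M$, there is a dataset $h$ with at most $2B|Q|^2$ points such that*
$$\mathbb E\|P^{1/2}(\mathcal M(h)-Wh)\|_2^2\ge(1-\varepsilon)\,v(\mu)\,\gamma_F(P^{1/2}W)^2.$$
*There is also such a dataset on which the maximum squared error is at least $(1-\varepsilon)v(\mu)\gamma_2(W)^2$. In both statements $v(\mu)$ is the best possible constant, even for marginals.*

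*Proof.* By Lemma 2.1, the second statement follows from the first. Replacing $W$ by $P^{1/2}W$ and post-processing $\mathcal M$, we may assume $P=I$.

Let $W_x$ denote the columns of $W$. The dual objective in Lemma 2.1 depends on $\rho$ only through the symmetric matrix $\sum_x\rho_xW_xW_x^\top$. By Carathéodory's theorem, some optimal $\rho$ is supported on a set $X$ with $|X|\le\binom{|Q|+1}2+1\le2|Q|^2$. Restricting $W$ to the columns in $X$ does not change $\gamma_F$.

Draw $h$ uniformly from $\{0,\dots,B-1\}^X$, and put $\xi=\mathcal M(h)-Wh$. We may assume that $V=\mathbb E\,\xi\xi^\top$ is finite.

Fix $x\in X$ and a vector $\alpha$ with $\alpha\cdot W_x=1$. Let $F_h$ be the distribution function of $\alpha\cdot\xi$ given $h$, and let $F=\mathbb E_hF_h$. Consider the set of outputs $o$ with $\alpha\cdot o\le\alpha\cdot Wh+y+1$. It has probability $F_h(y+1)$ on input $h$, and $F_{h+\mathbf e_x}(y)$ on input $h+\mathbf e_x$. Privacy gives
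$$F_h(y+1)\le\Psi(F_{h+\mathbf e_x}(y)).$$
Average this over $h$. The histograms with $h_x=B-1$ contribute at most $1/B$. On the others, $h\mapsto h+\mathbf e_x$ is an injection into the box. Since $\Psi$ is nonnegative and concave,
$$F(y+1)\le\mathbb E_h\Psi(F_h(y))+\frac1B\le\Psi(F(y))+\frac1B.$$

Put $v'=(1-\varepsilon)v(\mu)$. Lemma 5.3 gives $\alpha^\top V\alpha\ge v'$. By homogeneity in $\alpha$, we have $V\succeq v'W_xW_x^\top$ for all $x\in X$. So $W_x=V^{1/2}r_x$ for some vector with $\|r_x\|^2\le1/v'$. This factorization shows that
$$v'\gamma_F(W)^2\le\operatorname{tr}V=\mathbb E\|\xi\|_2^2,$$
and some histogram in the box has at least this error.

For sharpness, take a single marginal table with $p(S)=1$. Both norms then equal $1$. Release each count $c$ as $c+Z$, with independent copies of $Z$, which is $\mu$-GDP. Because $c$ is an integer, the output reveals $\{Z\}$. We can therefore subtract $\mathbb E[Z\mid\{Z\}]$ as post-processing. Every query then has mean squared error exactly $v(\mu)$. ∎

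We can now extend the main theorem of [LNT26] to all mechanisms. That theorem says that their mechanism is an optimal factorization for marginals, and that $\gamma_F(P^{1/2}W)$ equals the quantity $\Gamma$ below.

**Corollary 5.6.** *Let $0<\mu\le2$. For a workload of weighted marginals, let $\mathrm{OPT}$ be the infimum, over all $\mu$-GDP mechanisms, of the worst-case weighted mean squared error. Then*
$$\Big(1-\frac{81}{\mu^2}e^{-4\pi^2/\mu^2}\Big)\frac{\Gamma^2}{\mu^2}\le\mathrm{OPT}\le\frac{\Gamma^2}{\mu^2},\qquad\Gamma=\sum_{R\subseteq[d]}\ \prod_{j\in R}(m_j-1)\Big(\sum_{S\in\mathcal S,\ S\supseteq R}\frac{p(S)}{|\mathcal U_S|^2}\Big)^{1/2}.$$
*The mechanisms of [LNT26] for maximum variance and for product queries are optimal among all $\mu$-GDP mechanisms up to the same factor.*

*Proof.* Each of these mechanisms attains $\gamma_F(P^{1/2}W)^2/\mu^2$ or $\gamma_2(W)^2/\mu^2$ [LNT26, Sections 5.3 and 5.4]. Let $\varepsilon\to0$ in Theorem 5.5, and apply Lemma 5.4. ∎

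## References

- [AR23] J. Awan, A. Ramasethu. Optimizing noise for $f$-differential privacy via anti-concentration and stochastic dominance. arXiv:2308.08343.
- [AV23] J. Awan, S. Vadhan. Canonical noise distributions and private hypothesis tests. *Ann. Statist.*, 2023.
- [BCD+07] B. Barak, K. Chaudhuri, C. Dwork, S. Kale, F. McSherry, K. Talwar. Privacy, accuracy, and consistency too. PODS 2007.
- [BDKT12] A. Bhaskara, D. Dadush, R. Krishnaswamy, K. Talwar. Unconditional differentially private mechanisms for linear queries. STOC 2012.
- [CSS11] T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. *ACM TISSEC*, 2011.
- [DNPR10] C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
- [DRS22] J. Dong, A. Roth, W. Su. Gaussian differential privacy. *JRSS B*, 2022.
- [ENU20] A. Edmonds, A. Nikolov, J. Ullman. The power of factorization mechanisms in local and central differential privacy. STOC 2020.
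- [HKU25] M. Henzinger, N. Kalinin, J. Upadhyay. Normalized square root: sharper matrix factorization bounds for differentially private continual counting. arXiv:2509.14334.
- [HU25] M. Henzinger, J. Upadhyay. Improved differentially private continual observation using group algebra. SODA 2025.
- [HXB+26] G. He, Y. Xiao, J. Bai, X. Gu, Z. Ding, W. Yin, D. Kifer. Accurate and scalable matrix mechanisms via divide and conquer. arXiv:2604.00868.
- [LM13] C. Li, G. Miklau. Optimal error of query sets under the differentially-private matrix mechanism. ICDT 2013.
- [LMH+15] C. Li, G. Miklau, M. Hay, A. McGregor, V. Rastogi. The matrix mechanism. *VLDB J.*, 2015.
- [LNT26] C. J. Lebeda, A. Nikolov, H. Tang. Weighted Fourier factorizations: optimal Gaussian noise for differentially private marginal and product queries. *Proc. ACM Manag. Data* 4(2), 2026. Section numbers refer to arXiv:2512.21499.
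- [Mat93] R. Mathias. The Hadamard operator norm of a circulant and applications. *SIAM J. Matrix Anal. Appl.*, 1993.
- [MNT20] J. Matoušek, A. Nikolov, K. Talwar. Factorization norms and hereditary discrepancy. *IMRN*, 2020.
- [NT24] A. Nikolov, H. Tang. General Gaussian noise mechanisms and their optimality for unbiased mean estimation. ITCS 2024.
- [WBP26] Y. Wei, A. Bienstock, A. Polychroniadou. Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy. arXiv:2606.08681.
- [XHZK23] Y. Xiao, G. He, D. Zhang, D. Kifer. An optimal and scalable matrix mechanism for noisy marginals under convex loss functions. NeurIPS 2023.
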